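\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\scales}{\mathcal{R}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Ber}{\mathrm{Ber}}

\title{Optimal Rounding for Metric Labeling over Every Fixed Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Manokaran, Naor, Raghavendra and Schwartz (STOC 2008) proved that beating the integrality gap of the earthmover linear program is Unique Games-hard for Metric Labeling and for $0$-Extension. The program estimates the optimal cost within this gap, but no algorithm was known that finds a labeling of that quality for an arbitrary label metric. A general rounding theorem that would have provided one was announced in 2013 and later withdrawn. We give such an algorithm.

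Fix any finite metric on the labels and any $\eps>0$, and let $\alpha$ be the integrality gap of either problem over this metric.
\begin{enumerate}
\item A deterministic polynomial-time algorithm finds a labeling of cost at most $\alpha+\eps$ times the value of the linear program. The exponent of its running time is an absolute constant.
\item The gap $\alpha$, which is a supremum over instances of all sizes, can be computed from the metric to any prescribed precision.
\item Both results follow from an interpolation theorem: a rounding scheme on a sufficiently fine grid of the simplex can be turned into a scheme on the entire simplex at a loss of $\eps$. The main step shows that, at most scales, three labels meet much more rarely than two.
\end{enumerate}
\end{abstract}

\section{Introduction}

In Metric Labeling we assign labels to the vertices of a graph. Each vertex pays a price for its own label, and each edge pays in proportion to the distance between the labels of its ends. Kleinberg and Tardos~\cite{KT} introduced the problem as a model of classification with pairwise relationships, and it is a standard formulation of energy minimization in computer vision~\cite{BVZ}. Its special cases include $0$-Extension~\cite{Karzanov} and Multiway Cut.

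The natural relaxation of these problems is the earthmover linear program~\cite{CKNZ}. Manokaran et al.~\cite{MNRS} showed that its integrality gap is the threshold of Unique Games-hardness. This identifies the best ratio for \emph{estimating} the optimal cost. To \emph{find} a labeling with the same ratio one needs a rounding algorithm that loses no more than the gap, and such algorithms are known only for special metrics.

For maximization constraint satisfaction problems (CSPs), Raghavendra and Steurer~\cite{RS} gave a generic solution: discretize the fractional solution, merge the variables that become equal, and solve the resulting constant-size instance by brute force. This incurs an error proportional to the total weight of the constraints, which a minimization problem cannot afford. The conference version of a paper of Ene, Vondr\'ak and Wu claimed a rounding within $\eps$ of the gap for every minimization CSP. The claim was retracted in the full version~\cite{EVW}; see also~\cite[Section~1]{DKM}.

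In this paper we prove that statement for Metric Labeling and $0$-Extension over every finite metric. Our algorithm also searches through constantly many labelings of a grid. However, it uses each of them to transform the fractional solution into a new one, and only then rounds. For a suitable random grid labeling, nearly all the cost of the new solution lies in places where essentially only two labels compete. There a threshold rule loses almost nothing.

\subsection{Preliminaries}

\paragraph{Labeling problems.}
Let $D$ be a rational metric on the label set $[k]$, where $k\ge2$. We scale it so that $1\le D(a,b)\le\Phi$ for all $a\neq b$. An instance of \emph{Metric Labeling} over $D$ is a graph $(V,E)$ on $n$ vertices with rational edge weights $w_{uv}\ge 0$ and assignment costs $q(v,a)\ge0$. The goal is to find $\ell:V\to[k]$ minimizing
\[
\sum_{v\in V}q(v,\ell(v))+\sum_{uv\in E}w_{uv}\,D(\ell(u),\ell(v)).
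\]
In \emph{$0$-Extension} there are no assignment costs. Instead, each label $a$ has a terminal vertex that must receive it. We write $\opt$ for the minimum cost.

\paragraph{The earthmover relaxation.}
Let $\Delta$ be the simplex of probability vectors on $[k]$, with vertices $e_1,\dots,e_k$. For $z\in\mathbb R^k$ with coordinate sum zero, $\|z\|_D$ is the minimum cost of transporting the positive part of $z$ to its negative part. This is a norm. It satisfies $\|e_a-e_b\|_D=D(a,b)$ and
\[
\tfrac12\|z\|_1\le\|z\|_D\le\tfrac\Phi2\|z\|_1 .
\]
Moreover, $|\langle f,z\rangle|\le\|z\|_D$ whenever $f:[k]\to\mathbb R$ is $1$-Lipschitz with respect to $D$. The relaxation chooses $x^v\in\Delta$ for every vertex so as to minimize
\[
\sum_{v\in V}\sum_{a\in[k]}q(v,a)\,x^v_a+\sum_{uv\in E}w_{uv}\,\|x^u-x^v\|_D .
\]
For $0$-Extension, the terminal of label $a$ is placed at $e_a$. This is a linear program of polynomial size, and we denote its value by $\lp$. The \emph{integrality gap} $\alpha=\alpha(D)$ is the least number such that $\opt\le\alpha\cdot\lp$ for all instances over $D$. The two problems may have different gaps. We treat them together, and $\alpha$ always refers to the problem under consideration.

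\paragraph{Rounding schemes.}
Let $X\subseteq\Delta$ contain $e_1,\dots,e_k$. A \emph{$\beta$-scheme on $X$} is a random map $g:X\to[k]$ such that, for all $x,y\in X$ and $a\in[k]$,
\begin{align}
\E\,D(g(x),g(y))&\le\beta\,\|x-y\|_D,\tag{S}\label{S}\\
g(e_a)&=a\quad\text{always},\tag{T}\label{T}\\
\Pr[g(x)=a]&\le\beta\, x_a.\tag{A}\label{A}
\end{align}
Condition~\eqref{A} is required for Metric Labeling only. Given a $\beta$-scheme on $\Delta$ and an optimal fractional solution, the labeling $v\mapsto g(x^v)$ has expected cost at most $\beta\cdot\lp$. Hence $\alpha\le\beta$.

A simple example is \emph{cumulative rounding}. It draws $t\in(0,1]$ uniformly and maps $x$ to the least $a$ with $x_1+\dots+x_a\ge t$. It has marginals exactly $x$, and it separates $x$ from $y$ with probability at most $\frac k2\|x-y\|_1$. In particular $\alpha\le k\Phi$.

\subsection{Related work}

Metric Labeling has an $O(\log k)$-approximation in general~\cite{KT,FRT}, a $2$-approximation for the uniform metric~\cite{KT}, and a $(2+\sqrt2)$-approximation for truncated linear metrics~\cite{CKNZ}. For the worst metric on $k$ labels the gap is $\Omega(\log k)$~\cite{KKMR}. For $0$-Extension the best general ratio is $O(\log k/\log\log k)$~\cite{FHRT}; see Chen and Zhu~\cite{CZ} for recent hardness results. Li and Anantharam~\cite{LA} study rounding schemes with exact marginals as a problem in optimal transport.

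Multiway Cut is $0$-Extension over the uniform metric, where the earthmover relaxation becomes that of C\u{a}linescu, Karloff and Rabani~\cite{CKR}. For three terminals the gap is $12/11$, and a matching algorithm is known~\cite{CCT,KKSTY}. For an arbitrary number of terminals, Brakensiek et al.~\cite{BHPZ} obtain the ratio $1.2787$, while Chakarov and Makarychev~\cite{CM} prove a lower bound of $1.2325$ on the gap.

The works closest to ours match a gap without knowing its value. Besides~\cite{RS}, Kumar et al.~\cite{KMTV} do this for strict covering and packing CSPs, where the objective consists of vertex costs and direct discretization succeeds. Karger et al.~\cite{KKSTY} show by duality that schemes matching the gap of Multiway Cut exist. Dalmau, Krokhin and Manokaran~\cite{DKM} characterize the minimization CSPs with equality that have a finite gap, in terms of Lipschitz distributions on labelings of grids in the simplex. They point out that it is not clear how to sample such distributions efficiently. Indeed, the grid has to become finer as the instance grows, and the number of its labelings is exponential in its size.

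\subsection{Results and techniques}

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Problem & Label metric & Credit & Approximation\\
\hline\hline
Metric Labeling & any & \cite{KT,FRT} & $O(\log k)$\\
Metric Labeling & uniform & \cite{KT} & $2$\\
Metric Labeling & truncated linear & \cite{CKNZ} & $2+\sqrt2$\\
Metric Labeling & any fixed $D$ & Here & $\alpha(D)+\eps$\\
\hline
$0$-Extension & any & \cite{FHRT} & $O(\log k/\log\log k)$\\
$0$-Extension & uniform, $k=3$ & \cite{CCT,KKSTY} & $12/11$\\
$0$-Extension & uniform & \cite{BHPZ} & $1.2787$\\
$0$-Extension & any fixed $D$ & Here & $\alpha(D)+\eps$\\
\hline
\end{tabular}
\end{center}
\caption{Polynomial-time algorithms that output a labeling. The earlier bounds for general $k$ allow $k$ to grow with the input. Ours are for a fixed metric.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} places our guarantees next to the earlier ones.

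\subsubsection{Rounding results}

\begin{theorem}\label{thm:intro}
Let $D$ be a finite metric and let $\eps\in(0,1]$. For both Metric Labeling and $0$-Extension over $D$, there are
\begin{itemize}
\item (Theorem~\ref{thm:alg}) a deterministic algorithm that finds a labeling of cost at most $(\alpha(D)+\eps)\cdot\lp$ in time $T(k,\Phi,\eps)$ times a fixed polynomial in the input size; and
\item (Theorem~\ref{thm:compute}) an algorithm that, given $D$ and $\eps$, computes $\alpha(D)$ within additive error $\eps$.
\end{itemize}
\end{theorem}

Manokaran et al.~\cite{MNRS} prove that for every $\beta<\alpha(D)$ it is Unique Games-hard to approximate the corresponding problem over $D$ within $\beta$. So, under the Unique Games Conjecture, $\alpha(D)$ is the exact threshold for finding a labeling, and a single algorithm approaches it for every metric.

The factor $T$ is very large: our proof gives $T=2^{2^{(k\Phi/\eps)^{O(k)}}}$. We obtain no new numerical value of a gap. The withdrawn claim of~\cite{EVW} concerned all minimization CSPs, and we do not prove it in that generality.

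\subsubsection{Interpolation technique}

An optimal scheme on a constant-size grid is the solution of a finite linear program. The difficulty is that the cost of an instance may lie entirely on edges far shorter than the mesh. Moving vertices to nearby grid points can lose a constant factor on such edges, for the same reason that a staircase stays longer than a diagonal however small its steps are.

We instead replace a point $x$ by the distribution $F(x)$ of the label of a random lattice point at distance about $r$ from $x$. In expectation, this multiplies the fractional cost by at most $\alpha+\eps$. The random perturbation has to do two things at once. It must nearly preserve earthmover distances, and it must keep zero coordinates at zero, because a label with $x_a=0$ can have an arbitrarily large assignment cost. We achieve both with binomial noise whose variance is capped.

It remains to round $F$. Where two labels carry nearly all the mass, we threshold a Lipschitz function of the labels and lose a factor close to $1$. Elsewhere we use cumulative rounding and lose a constant. Since $F$ is $O(1/r)$-Lipschitz, the second case is negligible if it occurs with probability much smaller than $r$.

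\subsubsection{Three labels rarely meet}

Two labels appear near $x$ with probability $O(r)$. For three labels we show that the probability, divided by $r$, has a bounded \emph{sum over all dyadic scales $r$}. A random scale therefore suffices.

The proof has two parts. First, any three points with distinct labels force one of five explicit arithmetic progressions to have a middle label that differs from both end labels. Second, such a progression makes the triangle inequality strict, and the expected slack telescopes across scales. Telescoping this slack is a standard device in coarse and quantitative differentiation~\cite{LR,CKN}. The conclusion is a quantitative relative of the fact that, in a partition of finite perimeter, almost every interface point borders exactly two parts~\cite{AFP}. Our proof uses none of these results.

\subsection{Organization}

Section~\ref{sec:interp} builds the interpolated scheme and proves the bound on three labels. Section~\ref{sec:alg} derives the two algorithms. The proofs of three supporting lemmas are in Appendix~\ref{app:proofs}.

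\section{Interpolating a rounding scheme}\label{sec:interp}

Let $\Delta_N$ be the set of points of $\Delta$ whose coordinates are multiples of $1/N$. Let $\alpha_N$ be the least $\beta$ for which a $\beta$-scheme on $\Delta_N$ exists. In this section we turn an $\alpha_N$-scheme $g$ on $\Delta_N$ into a scheme $G$ on $\Delta$ that is almost as good (Theorem~\ref{thm:main}). We pass through two intermediate objects, a randomly distorted labeling $\sigma$ and its smoothing $F$.

The first lemma is the usual duality between schemes and instances (cf.~\cite{KKSTY,DKM}).

\begin{lemma}\label{lem:dual}
For every $N$ we have $\alpha_N\le\alpha$. The number $\alpha_N$ is the value of an explicit linear program with at most $k^{|\Delta_N|}+1$ variables.
\end{lemma}

\paragraph{Parameters.}
Let $\theta\le1/100$ be the reciprocal of an integer, and put $K=2/\theta^2$ and $\tau=\theta/(4k)$. Let $L$ be an integer with $2^L\ge100kK/\theta$. The set of \emph{scales} and the grid size are
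\[
\scales=\{2^{-L-1},2^{-L-2},\dots,2^{-2L}\},\qquad N=4^L/\theta .
\]
Thus there are $L$ scales, and every $r\in\scales$ satisfies
\begin{equation}\label{eq:params}
kKr\le\theta/200\qquad\text{and}\qquad 1/N\le\theta r .
\end{equation}
Outside exponents, $O(\cdot)$ hides factors polynomial in $k$ and $\Phi$, and $O_\theta(\cdot)$ hides factors of at most $(k\Phi/\theta)^{O(k)}$. Neither depends on $L$.

\paragraph{The labeling $\sigma$.}
For a nonzero $y\in\mathbb R^k_{\ge0}$ write $[y]=y/\|y\|_1$. Round each coordinate of $[y]$ to a multiple of $1/N$, rounding up those with the largest remainders (ties broken by index) so that the result lies in $\Delta_N$. Zero coordinates stay zero. Let $\hat g(y)$ be the label that $g$ gives to the rounded point. By~\eqref{S} and $\alpha_N\le k\Phi$,
\begin{equation}\label{eq:ghat}
\E\,D(\hat g(y),\hat g(y'))\le\alpha_N\,\big\|[y]-[y']\big\|_D+O(1/N).
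\end{equation}
Let $h(y,y')=\Pr[\hat g(y)\ne\hat g(y')]$, which satisfies the triangle inequality. Since $\|[y]-[y']\|_1\le2\|y-y'\|_1/\|y\|_1$, we have
\begin{equation}\label{eq:h}
h(y,y')\le O\big(\|y-y'\|_1+1/N\big)\qquad\text{whenever }\|y\|_1\ge1/4 .
\end{equation}
Draw $W$ uniformly from $[1,1+\theta]^k$, independently of $g$, and define
\[
\sigma(y)=\hat g(W\circ y),
\]
where $\circ$ is the coordinatewise product. The random distortion $W$ makes the statistics of $\sigma$ nearly invariant under small translations within a face.

\paragraph{The smoothing $F$.}
For $t\ge0$ define the random integer
\[
B(t)=\begin{cases}
\Bin(K,t/K)&\text{if }t\le K/2,\\
\Bin(K,1/2)+\lfloor t-K/2\rfloor+\Ber(\{t-K/2\})&\text{if }t>K/2,
\end{cases}
\]
where the summands are independent and $\{\cdot\}$ is the fractional part. Then $B(t)\ge0$, $\E B(t)=t$ and $|B(t)-t|\le K$.

\begin{definition}\label{def:F}
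For $r\in\scales$ let $\Lambda_r=(r\mathbb Z\cap[0,2])^k\setminus\{0\}$. A \emph{table} at scale $r$ is a map $\Lambda_r\to[k]$ that sends every multiple of $e_a$ to $a$. For $x\in\Delta$, let $P_r(x)\in\Lambda_r$ be the random point with independent coordinates $r\cdot B(x_a/r)$. For a table $\sigma$, let $F_{r,\sigma}(x)\in\Delta$ be the distribution of the label $\sigma(P_r(x))$.
\end{definition}

By~\eqref{T}, the restriction of our random labeling $\sigma$ to $\Lambda_r$ is always a table, so $F_{r,\sigma}$ is a random map from $\Delta$ to $\Delta$. The next lemma says that it behaves like a fractional scheme of ratio nearly $\alpha_N$, and that it is smooth at scale $r$.

\begin{lemma}\label{lem:smooth}
Let $r\in\scales$ and $F=F_{r,\sigma}$. Let $x,x'\in\Delta$ satisfy $x'=x+\lambda(e_b-e_a)$, where $a\ne b$ and $\lambda\ge0$. Then:
\begin{enumerate}
\item[(i)] $\|F(x)-F(x')\|_1\le4\lambda/r$ always;
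\item[(ii)] $\E\,\|F(x)-F(x')\|_D\le(\alpha_N+O(\theta))\,\lambda D(a,b)$;
\item[(iii)] for every label $c$ we have $F(e_c)=e_c$, and for Metric Labeling $\E\,F(x)_c\le(\alpha_N+O(\theta))\,x_c$.
\end{enumerate}
\end{lemma}

\paragraph{The final rounding $R$.}
Call $y\in\Delta$ \emph{mixed} if at least three of its coordinates are at least $\tau$. Algorithm~\ref{alg:R} defines a random map $R:\Delta\to[k]$ that loses almost nothing at points that are not mixed. Its three thresholds are independent, uniform on their ranges, and shared by all points.

\begin{algorithm}[t]
\textbf{Input:} A point $y\in\Delta$ and thresholds $t_1\in[2\tau,3\tau]$, $t_2\in[\theta,1-\theta]$, $t_3\in(0,1]$.\\
\textbf{Output:} A label $R(y)$.
\begin{algorithmic}[1]
\IF{at least three coordinates of $y$ exceed $t_1$}
\RETURN the least $c$ with $y_1+\dots+y_c\ge t_3$.
\ELSE
\STATE Let $a<b$ be the labels of the two largest coordinates of $y$, with ties broken by index.
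\STATE Let $f_{ab}(c)=\min\{D(a,c)/D(a,b),\,1\}$ for $c\in[k]$.
\RETURN $b$ if $\langle f_{ab},y\rangle\ge t_2$, and $a$ otherwise.
\ENDIF
\end{algorithmic}
\caption{The map $R$}
\label{alg:R}
\end{algorithm}

\begin{lemma}\label{lem:R}
For every label $c$ and every $y\in\Delta$, we always have $R(e_c)=c$, and $\Pr[R(y)=c]\le y_c/(1-2\theta)$. If $y,y'\in\Delta$ and $\|y-y'\|_1\le\tau$, then
\[
\E\,D(R(y),R(y'))\le\frac{\|y-y'\|_D}{1-2\theta}+\mathbf 1[y\text{ is mixed}]\cdot\frac{2\Phi}{\tau}\,\|y-y'\|_1 .
\]
\end{lemma}

We now show that $F_{r,\sigma}(x)$ is seldom mixed. Call a three-term arithmetic progression \emph{broken} if the label of its middle point differs from the labels of both ends.

\begin{lemma}\label{lem:five}
Given points $p_1,p_2,p_3$, put
\[
p_4=2p_1-p_2,\quad p_5=2p_3-p_2,\quad p_6=2p_3-2p_1+p_2,\quad p_7=2p_1+p_2-2p_3 .
\]
Suppose that these seven points are labeled, and that $p_1,p_2,p_3$ have distinct labels. Then one of the following progressions is broken:
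\[
(p_2,p_1,p_4),\quad(p_2,p_3,p_5),\quad(p_4,p_3,p_6),\quad(p_5,p_1,p_7),\quad(p_6,p_2,p_7).
\]
\end{lemma}

\begin{proof}
Let $a,b,c$ be the labels of $p_1,p_2,p_3$, and suppose that none of the progressions is broken. In an unbroken progression whose first two labels differ, the third label equals the second. So the first two progressions give $p_4$ the label $a$ and $p_5$ the label $c$. The third then gives $p_6$ the label $c$. Now the fourth gives $p_7$ the label $a$, while the fifth gives it the label $b$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
For every $x\in\Delta$,
\[
\sum_{r\in\scales}\frac1r\,\Pr\big[F_{r,\sigma}(x)\text{ is mixed}\big]=O_\theta(1).
\]
\end{lemma}

\begin{proof}
Fix $x$. For a scale $r$, let $I=I_r=\{a:x_a\ge20Kr\}$. Let $z$ be obtained from $x$ by setting the coordinates outside $I$ to zero. By~\eqref{eq:params}, $\|z\|_1\ge0.99$. We measure all errors by
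\[
\eta(r)=\sum_{a\in I_r}\frac r{x_a}+\sum_{a\notin I_r}\frac{x_a}r+\frac1{Nr}.
\]
Summed over the scales, a coordinate contributes at most $1/(10K)$ to the first sum and at most $40K$ to the second, since both series are geometric. The last term sums to at most $2\theta$. Hence
\begin{equation}\label{eq:eta}
\sum_{r\in\scales}\eta(r)=O_\theta(1).
\end{equation}
Call a point $p$ \emph{near} if it is supported on $I$ and $\|p-z\|_\infty\le8Kr$. Such a point satisfies $0.6z\le p\le1.4z$ coordinatewise. Define
\[
\psi_I(u)=\Pr[\sigma(z)\ne\sigma(z+u)].
\]
This function depends on the scale only through $I$.

\medskip\noindent\emph{Step 1: translation invariance.}
Suppose that $p$ and $p+u$ are near and that $\|u\|_\infty\le8Kr$. We claim that
\begin{equation}\label{eq:shift}
\big|\Pr[\sigma(p)\ne\sigma(p+u)]-\psi_I(u)\big|=O_\theta(r\,\eta(r)).
\end{equation}
Let $\kappa_a=p_a/z_a$ for $a\in I$, and $\kappa_a=1$ otherwise. Then $\kappa\in[0.6,1.4]^k$ and $\sum_a|\kappa_a-1|\le8K\eta(r)$. With $W'=W\circ\kappa$, and with division taken coordinatewise,
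\[
\Pr[\sigma(p)\ne\sigma(p+u)]=\E\,h\big(W'\circ z,\;W'\circ(z+u/\kappa)\big).
\]
First replace $u/\kappa$ by $u$. We have $\|u/\kappa-u\|_1=O_\theta(r\eta(r))$ and $1/N\le r\eta(r)$. So, by the triangle inequality for $h$ and~\eqref{eq:h}, the expectation changes by $O_\theta(r\eta(r))$.

Next replace $W'$ by $W$. The uniform distributions on $[1,1+\theta]$ and on $[\kappa_a,\kappa_a(1+\theta)]$ are at total variation distance at most $3|\kappa_a-1|/\theta$. Thus $W$ and $W'$ are at distance $O_\theta(\eta(r))$. By~\eqref{eq:h}, the function $\omega\mapsto h(\omega\circ z,\omega\circ(z+u))$ is $O_\theta(r)$ on $[0.6,2]^k$. So this replacement also changes the expectation by $O_\theta(r\eta(r))$. The resulting expression is $\psi_I(u)$, which proves~\eqref{eq:shift}.

\medskip\noindent\emph{Step 2: broken progressions.}
Let $U_I$ be the set of integer vectors $d$ supported on $I$ with $\|d\|_\infty\le4K$. Its size is at most $(8K+1)^k=O_\theta(1)$. For any progression $(p,p',p'')$,
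\[
\mathbf 1[\text{broken}]\le\mathbf 1[\sigma(p)\ne\sigma(p')]+\mathbf 1[\sigma(p')\ne\sigma(p'')]-\mathbf 1[\sigma(p)\ne\sigma(p'')].
\]
Take expectations and apply~\eqref{eq:shift} to each term. There is a constant $C=O_\theta(1)$ such that every progression of near points with difference $rd$, where $d\in U_I$, is broken with probability at most
\[
\pi(r,d):=2\psi_I(rd)-\psi_I(2rd)+Cr\,\eta(r).
\]
Applying this to $(z,\,z+rd,\,z+2rd)$ shows that $\pi(r,d)\ge0$ for all $d\in U_I$.

The sets $I_r$ are nonempty and nested. So $\scales$ splits into at most $k$ blocks of consecutive scales on which $I_r$ is constant. Consider a block with set $I$ and smallest scale $r_0$, and let $d\in U_I$. Summing over the block, we get
\[
\sum_r\frac{2\psi_I(rd)-\psi_I(2rd)}r
=2\sum_r\left(\frac{\psi_I(rd)}r-\frac{\psi_I(2rd)}{2r}\right)
\le\frac{2\psi_I(r_0d)}{r_0}=O_\theta(1),
\]
where the sum telescopes and the last step uses~\eqref{eq:h}. Together with~\eqref{eq:eta}, this gives
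\begin{equation}\label{eq:pi}
\sum_{r\in\scales}\;\sum_{d\in U_{I_r}}\frac{\pi(r,d)}r=O_\theta(1).
\end{equation}

\medskip\noindent\emph{Step 3: three labels.}
Let $p_1,p_2,p_3$ be independent copies of $P_r(x)$, independent of $\sigma$. Let $\rho(r)$ be the probability that $\sigma$ gives them three distinct labels. By the definition of a mixed point,
\[
\tau^3\cdot\Pr[F_{r,\sigma}(x)\text{ is mixed}]\le\rho(r).
\]
We bound $\rho(r)$ by conditioning on the three points.

Since $\Pr[B(t)\ge1]\le t$, the probability that one of them has a nonzero coordinate outside $I$ is at most $3\eta(r)$. For any outcome we have $\|p_1-p_2\|_1\le2kKr$, so $\sigma(p_1)\ne\sigma(p_2)$ has conditional probability $O_\theta(r)$ by~\eqref{eq:h}. These outcomes therefore contribute $O_\theta(r\eta(r))$.

Otherwise $p_1,p_2,p_3$ are supported on $I$, lie in $r\mathbb Z^k$, and are within $Kr$ of $z$ in each coordinate. The seven points of Lemma~\ref{lem:five} are then within $5Kr$ of $z$ in each coordinate, so they are near. The five progressions have differences
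\[
p_1-p_2,\quad p_3-p_2,\quad p_2+p_3-2p_1,\quad p_1+p_2-2p_3,\quad 2p_1-2p_3,
\]
all of which lie in $rU_I$. If the three labels are distinct, one of these progressions is broken. Since every $\pi(r,d)$ is nonnegative,
\[
\rho(r)\le5\sum_{d\in U_I}\pi(r,d)+O_\theta(r\,\eta(r)).
\]
Divide by $r$, sum over the scales, and apply~\eqref{eq:eta} and~\eqref{eq:pi}.
\end{proof}

We can now assemble the scheme. Draw $r$ uniformly from $\scales$, draw $\sigma$ and $R$ independently, and set
\[
G(x)=R\big(F_{r,\sigma}(x)\big).
\]

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ one can choose $1/\theta=(k\Phi/\eps)^{O(1)}$ and $L=(k\Phi/\eps)^{O(k)}$ so that $G$ is an $(\alpha_N+\eps)$-scheme on $\Delta$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:smooth}(iii) and Lemma~\ref{lem:R} give~\eqref{T}. For Metric Labeling they also give~\eqref{A} with factor $(\alpha_N+O(\theta))/(1-2\theta)=\alpha_N+O(\theta)$.

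For~\eqref{S}, first consider a \emph{short move} $x'=x+\lambda(e_b-e_a)$ with $0\le\lambda\le\tau4^{-L-1}$. By Lemma~\ref{lem:smooth}(i), the images of $x$ and $x'$ under $F_{r,\sigma}$ are always within $\ell_1$ distance $4\lambda/r\le\tau$. Apply Lemma~\ref{lem:R} for fixed $r$ and $\sigma$, and then average. Lemmas~\ref{lem:smooth}(ii) and~\ref{lem:three} yield
\begin{align*}
\E\,D(G(x),G(x'))
&\le\frac{\alpha_N+O(\theta)}{1-2\theta}\,\lambda D(a,b)
+\frac{2\Phi}\tau\cdot\frac1L\sum_{r\in\scales}\frac{4\lambda}r\,\Pr[F_{r,\sigma}(x)\text{ is mixed}]\\
&\le\big(\alpha_N+O(\theta)+O_\theta(1/L)\big)\,\lambda D(a,b).
\end{align*}
Choose $\theta$ so that the $O(\theta)$ terms, here and in~\eqref{A}, are at most $\eps/2$. Then choose $L$ so that the $O_\theta(1/L)$ term is at most $\eps/2$.

Now let $x,y\in\Delta$ be arbitrary. Take an optimal transport plan from the positive part of $x-y$ to its negative part, and carry it out as a finite sequence of short moves. Every intermediate point lies coordinatewise between $x$ and $y$, so it belongs to $\Delta$. The lengths $\lambda D(a,b)$ of the moves add up to $\|x-y\|_D$. The triangle inequality for $D$ now gives~\eqref{S}.
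\end{proof}

\section{The algorithms}\label{sec:alg}

An outcome of $G$ is determined by a scale, a table and three thresholds. The number of scales and tables does not depend on the instance. On a given instance, only polynomially many choices of thresholds behave differently. Algorithm~\ref{alg:main} tries all of these possibilities, so it needs to know neither $\alpha$ nor the scheme $g$.

\begin{algorithm}[ht]
\textbf{Input:} An instance of Metric Labeling or $0$-Extension over $D$, and $\eps\in(0,1]$.\\
\textbf{Output:} A labeling of cost at most $(\alpha+\eps)\cdot\lp$.
\begin{algorithmic}[1]
\STATE Set $\theta$ and $L$ as in Theorem~\ref{thm:main}.
\STATE Compute an optimal solution $(x^v)_{v\in V}$ of the earthmover relaxation.
\FOR{every scale $r\in\scales$ and every table $\sigma$ at scale $r$}
\STATE Compute $y^v=F_{r,\sigma}(x^v)$ for all $v\in V$.
\STATE Evaluate every labeling $v\mapsto R(y^v)$ that arises from some thresholds $t_1,t_2,t_3$.
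\ENDFOR
\RETURN the cheapest labeling evaluated.
\end{algorithmic}
\caption{Optimal rounding}
\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} returns a feasible labeling of cost at most $(\alpha+\eps)\cdot\lp$. Its running time is $2^{2^{(k\Phi/\eps)^{O(k)}}}$ times a fixed polynomial in the input size.
\end{theorem}

\begin{proof}
Every table satisfies $F_{r,\sigma}(e_a)=e_a$, and $R(e_a)=a$ for all thresholds. So every evaluated labeling respects the terminals. Every outcome of the random labeling $v\mapsto G(x^v)$ is among those evaluated. By Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}, this random labeling has expected cost at most $(\alpha_N+\eps)\lp\le(\alpha+\eps)\lp$. The cheapest evaluated labeling costs no more.

There are $L$ scales, each with at most $k^{(2\cdot4^L+1)^k}$ tables. The vector $y^v$ is a sum over at most $(K+2)^k$ lattice points. The probability of each is a product of $k$ explicit rational numbers, so $y^v$ can be computed exactly.

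For a fixed table, Algorithm~\ref{alg:R} compares $t_1$ with one number per vertex, namely the third largest coordinate of $y^v$. It compares $t_2$ with one number per vertex and $t_3$ with $k$ numbers per vertex. None of these numbers depends on the thresholds. For each threshold it suffices to try the ends of its range, the comparison values in that range, and one point between each two consecutive such values. This gives $O(n^3)$ triples.
\end{proof}

\begin{theorem}\label{thm:compute}
Given $D$ and $\eps\in(0,1]$, one can compute a rational number $\tilde\alpha$ with $\tilde\alpha\le\alpha(D)\le\tilde\alpha+\eps$.
\end{theorem}

\begin{proof}
Take the parameters of Theorem~\ref{thm:main}, and compute $\tilde\alpha=\alpha_N$ from the linear program of Lemma~\ref{lem:dual}. That lemma gives $\alpha_N\le\alpha$. The scheme $G$ shows that $\alpha\le\alpha_N+\eps$.
\end{proof}

\section{Conclusion}

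For every finite label metric, the integrality gap of the earthmover relaxation is computable, and a deterministic polynomial-time algorithm attains it up to any $\eps>0$. Two questions remain. The first is whether the dependence on the aspect ratio $\Phi$ can be removed, and whether the dependence on $k$ can be made polynomial. The second is whether optimal rounding is possible for all minimization CSPs. Our argument uses the metric twice: to split an edge into short moves, and to reduce to two labels by a Lipschitz function. General constraints permit neither step.

\appendix

\section{Omitted proofs for the interpolation technique}\label{app:proofs}

\begin{proofof}{Lemma~\ref{lem:dual}}
For Metric Labeling, let $\mathcal G$ be the set of all maps $\Delta_N\to[k]$; in this case~\eqref{A} implies~\eqref{T}. For $0$-Extension, let $\mathcal G$ be the set of maps that satisfy~\eqref{T}. Conditions~\eqref{S} and~\eqref{A} are linear in $\beta$ and in the probabilities of the maps in $\mathcal G$. This gives the linear program.

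Suppose that there is no $\alpha$-scheme on $\Delta_N$. By the minimax theorem there are nonnegative multipliers $w_{xy}$ for~\eqref{S} and $q(x,a)$ for~\eqref{A} such that every $g\in\mathcal G$ satisfies
\[
\sum_xq(x,g(x))+\sum_{\{x,y\}}w_{xy}D(g(x),g(y))
>\alpha\Big(\sum_{x,a}q(x,a)\,x_a+\sum_{\{x,y\}}w_{xy}\|x-y\|_D\Big).
\]
For $0$-Extension the terms with $q$ are absent. The inequalities are strict and finite in number, so the multipliers may be taken rational. They define an instance with vertex set $\Delta_N$, and placing each vertex $x$ at the point $x$ is a feasible fractional solution. This instance has $\opt>\alpha\cdot\lp$, contrary to the definition of $\alpha$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:smooth}}
We begin with two facts about $B(t)$. Let $B^-(t)$ be $B(t)$ with one Bernoulli summand removed:
\[
B^-(t)=\begin{cases}
\Bin(K-1,t/K)&\text{if }t\le K/2,\\
\Bin(K,1/2)+\lfloor t-K/2\rfloor&\text{if }t>K/2.
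\end{cases}
\]
First, for any function $\varphi$ on the integers, $t\mapsto\E\,\varphi(B(t))$ is continuous and piecewise polynomial. At every non-integer $t$, direct differentiation gives
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\,\E\,\varphi(B(t))=\E\big[\varphi(B^-(t)+1)-\varphi(B^-(t))\big].
\end{equation}

Second, $B(t)$ and $B^-(t)$ are at total variation distance $O(\theta)$. To see this, note that $B(t)$ is distributed as $B^-(t)+\Ber(s)$, where $s=t/K$ in the first case and $s\le1$ in the second. The distance is $s$ times the distance between $B^-(t)$ and $B^-(t)+1$. As $B^-(t)$ is unimodal, the latter equals its largest point probability. For $0<s\le1/2$, the largest point probability of $\Bin(j,s)$ is at most an absolute constant times $(js)^{-1/2}$. In both cases the distance is therefore at most an absolute constant times $K^{-1/2}\le\theta$.

\medskip\noindent\emph{Part (i).}
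Let $x(t)=x+t(e_b-e_a)$ for $0\le t\le\lambda$, and let $P=P_r(x(t))$. For a label $c$, let $P^c$ be defined like $P$, but with $B^-$ in place of $B$ in coordinate $c$. Put
\[
\partial_c(p)=e_{\sigma(p+re_c)}-e_{\sigma(p)} .
\]
We have $F(x(t))=\E_P\,e_{\sigma(P)}$, and the coordinates of $P$ are independent. So, for all but finitely many $t$, equation~\eqref{eq:deriv} gives
\begin{equation}\label{eq:Fprime}
\frac d{dt}F(x(t))=\frac1r\Big(\E_{P^b}\,\partial_b(P^b)-\E_{P^a}\,\partial_a(P^a)\Big).
\end{equation}
Since $\|\partial_c(p)\|_1\le2$, integration proves (i).

\medskip\noindent\emph{Part (ii).}
Every point $p$ in the support of $P$, $P^a$ or $P^b$ has $|\,\|p\|_1-1|\le kKr\le\theta$. For each such point, \eqref{eq:h} and~\eqref{eq:params} give $\E_\sigma\|\partial_c(p)\|_D=O(r)$. The laws of $P^c$ and $P$ do not depend on $\sigma$, and they are at total variation distance $O(\theta)$. Consequently
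\[
\E_\sigma\big\|\E_{P^c}\,\partial_c(P^c)-\E_P\,\partial_c(P)\big\|_D
\le\sum_p\big|\Pr[P^c=p]-\Pr[P=p]\big|\cdot\E_\sigma\|\partial_c(p)\|_D=O(\theta r).
\]
We may thus replace $P^a$ and $P^b$ by $P$ in~\eqref{eq:Fprime} at a cost of $O(\theta)$. The terms $e_{\sigma(P)}$ then cancel, which leaves
\begin{equation}\label{eq:mainterm}
\E_\sigma\Big\|\frac d{dt}F(x(t))\Big\|_D\le\frac1r\,\E\,D\big(\sigma(P+re_b),\sigma(P+re_a)\big)+O(\theta).
\end{equation}
Fix $P=p$ and $W$, and let $m_c=\|W\circ(p+re_c)\|_1$. Then $m_a,m_b=1+O(\theta)$ and $|m_a-m_b|=r|W_a-W_b|\le\theta r$. Hence
\begin{align*}
[W\circ(p+re_b)]-[W\circ(p+re_a)]
&=\Big(\frac1{m_b}-\frac1{m_a}\Big)\,W\circ p+\frac{rW_b}{m_b}\,e_b-\frac{rW_a}{m_a}\,e_a\\
&=r(e_b-e_a)+\xi,
\end{align*}
where $\xi$ has coordinate sum zero and $\|\xi\|_1=O(\theta r)$. By~\eqref{eq:ghat} and~\eqref{eq:params}, the expectation on the right of~\eqref{eq:mainterm} is at most $\alpha_N\,rD(a,b)+O(\theta r)$. Integrating over $t$ and using $D(a,b)\ge1$ proves (ii).

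\medskip\noindent\emph{Part (iii).}
The point $P_r(e_c)$ is always a positive multiple of $e_c$, so $F(e_c)=e_c$. For Metric Labeling, fix $P_r(x)=p$ and $W$. By~\eqref{A}, the probability that $\sigma(p)=c$ is at most $\alpha_N$ times the $c$-th coordinate of the grid point to which $[W\circ p]$ is rounded. If $p_c=0$, this coordinate is zero. Otherwise $p_c\ge r$, and by~\eqref{eq:params} the coordinate is at most
\[
\frac{1+\theta}{1-\theta}\,p_c+\frac1N\le(1+O(\theta))\,p_c .
\]
Since $\E\,P_r(x)_c=x_c$, averaging over $p$ and $W$ proves (iii).
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:R}}
We refer to the two branches of Algorithm~\ref{alg:R} as the \emph{cumulative rule} and the \emph{pair rule}. Say that a pair of labels \emph{fits} $y$ if every other coordinate of $y$ is at most $4\tau$. Those other coordinates then sum to less than $4\tau k=\theta$. Whenever the algorithm applies the pair rule, the chosen pair fits $y$, and in fact all other coordinates are at most $t_1\le3\tau$.

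We first show that the pair rule gives the same label for every pair that fits $y$. Suppose that two different pairs fit. Every coordinate outside their intersection is at most $4\tau$. So the intersection is a single label $c$, and $y_c>1-\theta$. Every fitting pair $a<b$ contains $c$. If $c=b$, then $\langle f_{ab},y\rangle\ge y_b>1-\theta\ge t_2$. If $c=a$, then $\langle f_{ab},y\rangle\le1-y_a<\theta\le t_2$. In both cases the rule returns $c$. The same two inequalities show that $R(e_c)=c$.

For the marginals, condition on $t_1$. The cumulative rule returns $c$ with probability exactly $y_c$. Under the pair rule we have
\[
1-y_a-\theta\le y_b\le\langle f_{ab},y\rangle\le y_b+\theta .
\]
As $t_2$ is uniform on $[\theta,1-\theta]$, the label $b$ has probability at most $y_b/(1-2\theta)$, and the label $a$ has probability at most $y_a/(1-2\theta)$.

Now let $\|y-y'\|_1\le\tau$, and condition on a value of $t_1$ for which both points use the pair rule. The pair $a<b$ chosen for $y$ fits $y'$ as well, so we may compute both labels with it. The function $D(a,b)f_{ab}=\min\{D(a,\cdot),D(a,b)\}$ is $1$-Lipschitz. The conditional expected distance is therefore at most
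\[
D(a,b)\cdot\frac{|\langle f_{ab},y-y'\rangle|}{1-2\theta}\le\frac{\|y-y'\|_D}{1-2\theta}.
\]
If $y$ is not mixed, then neither $y$ nor $y'$ has three coordinates exceeding $2\tau$. Both points use the pair rule for every $t_1$, and the claim follows.

If $y$ is mixed, two further events can separate the labels. The points use different rules only if $t_1$ lies between their third largest coordinates, which has probability at most $\|y-y'\|_1/\tau$. The cumulative rule separates them with probability at most $\frac k2\|y-y'\|_1\le\|y-y'\|_1/\tau$. In either event the distance is at most $\Phi$, which gives the second term of the bound.
\end{proofof}

\end{document}
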